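# Weyl law without spectral gaps for prequantum Anosov maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure and Tsujii showed that the Ruelle–Pollicott resonances of the $N$-th Fourier mode of a prequantum transfer operator lie in bands as $N\to\infty$. They counted and located the resonances of the outermost band when a gap isolates it. We find the limiting distribution of the whole spectrum, with no gap or pinching assumption, for every symplectic Anosov map and almost every smooth potential. The resonances equidistribute on circles indexed by $\alpha\in\mathbb N^d$, with radii given by the Lyapunov exponents, and each index accounts for $N^d\,\mathrm{Vol}(M)$ resonances to leading order. For every potential we prove the corresponding upper bound, and we prove the law itself after a perturbation of size $O(N^{-\infty})$. An example shows that the law can fail for a weight with zeros.

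## 1 Introduction and results

### 1.1 Introduction

Let $f$ be a symplectic Anosov diffeomorphism of a closed manifold $M$ of dimension $2d$, and let $V$ be a smooth real potential. We lift $f$ to the prequantum circle bundle and restrict the weighted transfer operator to the $N$-th Fourier mode. This gives an operator $\hat F_N$, whose resonances govern the decay of correlations in that mode.

Faure [Fa] computed these resonances for cat maps. In general, Faure and Tsujii [FT1] proved that for large $N$ they lie close to a union of annuli $\mathcal A_k=\{r_k^-\le|z|\le r_k^+\}$, $k\ge0$. Under the gap assumption $r_1^+<r_0^-$ they also proved that $N^d\,\mathrm{Vol}(M)+O(N^{d-1})$ resonances lie near $\mathcal A_0$, and that most of them equidistribute on one circle.

The radii $r_k^\pm$ are extreme growth rates over all orbits, so gaps are rare. The first gap closes when the periodic averages of $V$ vary enough. Whatever $V$ is, all but finitely many gaps are closed unless all unstable exponents of all periodic orbits coincide. In this paper we describe the spectrum in every band, whether the bands overlap or not.

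**Motivations and earlier work.** Band structure is also known for contact Anosov flows [FT2, CG] and for $r$-normally hyperbolic trapping [Dy]. To our knowledge, all Weyl laws in these settings require gaps between bands.

Concentration of eigenvalues at an ergodic average goes back to Sjöstrand [Sj1] for damped waves. Anantharaman [An] and Schenck [Sc] obtained deviation bounds for damped waves and damped quantum maps. For matrix-valued damping, Klein [Kl] confined most eigenvalues between the extreme Lyapunov exponents. He asked whether they concentrate on the individual exponents, with the expected multiplicities. Theorem 1.2 answers the analogous questions for prequantum maps with almost every potential.

Random perturbations have been used to prove Weyl laws for non-self-adjoint operators in [HS, Sj2, Be]. Potential theory has given generic lower bounds on numbers of resonances in [CH, BN, Je]. Both lines of work influenced our proof.

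**Method.** We compare a determinant with the singular values of $\hat F_N^n$ for $n$ a small multiple of $\log N$. An inequality in the spirit of the avalanche principle of Goldstein and Schlag [GS] shows that the two agree when the resolvent is polynomially bounded. To bound the resolvent we use exponential mixing of $f$, which lets a variation of the potential imitate a rank one perturbation.

**Structure of the paper.** Section 2 reduces the problem to a finite matrix and sketches the proofs. Section 3 computes the singular values and proves Theorem 1.1. Sections 4 and 5 contain the lower bound for the determinant and the resolvent estimate. Section 6 proves Theorem 1.2, and Section 7 treats the example.

### 1.2 Definitions

Let $(M,\omega)$ be closed and connected. We write $dx=\omega^d/d!$ for the volume form, $\mathrm{Vol}$ for the total volume, and $\langle\cdot\rangle$ for the average over $M$. Let $f$ be a $C^\infty$ symplectic Anosov diffeomorphism with a prequantum lift, as in [FT1, Section 1.2].

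We use the language of line bundles. Thus $L\to M$ is a Hermitian line bundle whose connection is locally $d+2\pi i\eta$ with $d\eta=\omega$, and the lift of $f$ preserves the metric and the connection. It acts by push-forward as a unitary operator $U$ on $L^2(M,L^N)$.

**Definition.** For a *weight* $g\in C^\infty(M,\mathbb C)$ put $F=gU$. The choice $g=e^V$ gives $\hat F_N$. The resonances of $F$ are its discrete eigenvalues in $\mathbb C^*$ on anisotropic spaces [BT1, BT2, FT1], counted with algebraic multiplicity. We set
$$\mu_N[g]=N^{-d}\sum_{\lambda\in\mathrm{Res}(F)}\delta_\lambda,\qquad J_N[g](r)=\sum_{\lambda\in\mathrm{Res}(F)}\log^+\frac{|\lambda|}r .$$

Volume is ergodic for $f$. Let $\chi_1\ge\dots\ge\chi_d>0$ be its positive Lyapunov exponents, and let $m_R$ be the uniform probability measure on $\{|z|=R\}$. For $\alpha\in\mathbb N^d$ define
$$R_\alpha=\exp\Big(\langle V\rangle-\sum_{i=1}^d\big(\alpha_i+\tfrac12\big)\chi_i\Big),$$
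and put
$$\mu_V=\mathrm{Vol}\sum_\alpha m_{R_\alpha},\qquad \Phi_V(r)=\mathrm{Vol}\sum_\alpha\log^+\frac{R_\alpha}r .$$
These depend only on $\langle V\rangle$, so $\Phi_{\log|g|}$ is defined for every weight. The radius $R_0$ is that of the circle found in [FT1].

### 1.3 Results on the distribution of the resonances

**Theorem 1.1. "Upper bound for every potential".**

1. For every weight $g$ and every $r>0$,
$$\limsup_{N\to\infty}N^{-d}J_N[g](r)\le\Phi_{\log|g|}(r).$$
2. For every $V\in C^\infty(M,\mathbb R)$ and $r>R_0$ there is $\kappa>0$ such that $\hat F_N$ has $O(N^{d-\kappa})$ resonances of modulus at least $r$.

Let $(\varphi_j)_{j\ge0}$ be a real orthonormal basis of Laplace eigenfunctions on $M$, ordered by eigenvalue. Let $\vartheta_1,\vartheta_2,\dots$ be independent and uniform on $[-1,1]$. Our main result is the following.

**Theorem 1.2. "Weyl law for the whole spectrum".** There is a sequence $c_j\in(0,1]$ with $c_j=O(j^{-\infty})$, independent of the potential, with the following property. Put $W=\sum_{j\ge1}c_j\vartheta_j\varphi_j$. For every $V\in C^\infty(M,\mathbb R)$ and every sequence $t_N\in[c_N,1]$, almost surely
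$$\mu_N\big[e^{V+t_NW}\big]\longrightarrow\mu_V\quad\text{vaguely on }\mathbb C^*. \tag{1.1}$$

**Remarks.**

1. Take $t_N=1$. The law of $W$ is compactly supported in $C^\infty(M,\mathbb R)$, and $\langle W\rangle=0$. Hence the potentials with $\mu_N[e^V]\to\mu_V$ form a prevalent set in the sense of [HSY], and in particular a dense set. For these potentials, and for $r$ different from all the $R_\alpha$,
$$\#\{\lambda\in\mathrm{Res}(\hat F_N):|\lambda|>r\}=\big(\#\{\alpha:R_\alpha>r\}\cdot\mathrm{Vol}+o(1)\big)N^d .$$
2. Take $t_N=c_N$. Then *every* potential satisfies the law after a perturbation that is $O(N^{-\infty})$ in every $C^m$ norm.
3. We obtain no remainder in (1.1). For an isolated outermost band, the count in [FT1] remains more precise.

We have not been able to decide whether $\mu_N[e^V]\to\mu_V$ for every smooth real $V$ without perturbation. The analogous statement for nonnegative weights is false.

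**Proposition 1.3. "Failure for a weight with zeros".** There are a linear symplectic Anosov map of $\mathbb T^4$ and a real-analytic weight $g\ge0$ with $\log g\in L^1$ such that, for all small $r$ and all $N=5^j$, $j\ge1$,
$$N^{-2}J_N[g](r)\le\tfrac14\Phi_{\log g}(r),\qquad \Phi_{\log g}(r)>0 .$$

## 2 Preliminary results and sketch of the proofs

Scalar products are antilinear in the first variable. The trace norm and the Hilbert–Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. Throughout, $N$ is large.

### 2.1 Wave packets

Fix a metric compatible with $\omega$. To each orthonormal symplectic basis at a point of $M$ we attach a Darboux chart $x=(q,p)$, centred at that point and tangent to that basis. We also attach a unit section of $L$ in which $\eta=q\cdot dp$. Composing a finite Darboux atlas with affine symplectic maps, we can take these charts in a $C^\infty$-bounded family with a common radius.

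Let $\rho=N^{-1/2}$. Choose $O(N^d)$ points $x_i$, one chart at each with unit section $\mathsf s_i$, and real functions $\phi_i$ supported in the coordinate balls of radius $\rho$. We require bounded overlap, $\sum\phi_i^2=1$, and $\partial^\alpha\phi_i=O(\rho^{-|\alpha|})$. For $a=(i,k)$ with $k\in\mathbb Z^{2d}$ put
$$e_a=(2\pi\rho)^{-d}\,\phi_i\,e^{\sqrt{-1}\,k\cdot x/\rho}\,\mathsf s_i^N .$$
By Parseval's formula, $\mathcal Tu=(\langle e_a,u\rangle)_a$ is an isometry from $L^2$ into $\ell^2$. Omitting $\mathsf s_i^N$ gives the same construction for functions. The *lift* of an operator $\mathcal K$ is the matrix $\mathcal T\mathcal K\mathcal T^*=(\langle e_a,\mathcal Ke_b\rangle)$. Lifting respects products.

Write covectors as $\xi=\xi^++\xi^-$ according to the hyperbolic splitting of ${}^tDf^{-1}$. Choose adapted norms and $\beta>0$ so that this map expands $\xi^+$ and contracts $\xi^-$ by a factor of at least $e^{2\beta}$. Put $|\xi|=\max|\xi^\pm|$. Let $\xi_a\in T^*_{x_i}M$ be the covector with coordinates $k$.

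Given a cutoff $\Lambda$, the *level* of $a$ is $\gamma(a)=0$ if $|\xi_a|\le\Lambda$. Otherwise it is
$$\gamma(a)=\pm\big\lceil\beta^{-1}\log(|\xi_a|/\Lambda)\big\rceil,$$
with the sign $+$ exactly when $|\xi_a^+|\ge|\xi_a^-|$.

We take $\Lambda=N^{\epsilon_N}$, where $\epsilon_N\to0$ so slowly that every quantity below which is bounded by $C_m\Lambda^{-m}$ for all $m$ is $O(N^{-1})$. This is possible because only countably many families $(C_m)$ occur, and they do not depend on $N$, $\Lambda$ or the weight.

For an integer $s\ge2$, let $\mathcal H$ be the space of sequences with norm $\big(\sum e^{-2s\gamma(a)}|u_a|^2\big)^{1/2}$. Let $\Pi_0$ be the projector onto the subspace $\mathcal H_0$ of level $0$. Then $\dim\mathcal H_0=N^{d+o(1)}$.

### 2.2 Triangular structure

Consider an operator $(\mathcal Ku)(f(x))=\mathsf k(x)u(x)$, where the source and the target are each either $L^N$ or the trivial bundle. Read in the charts $j$ and $i$, the coefficient $\mathsf k$ is a function. Let $|\mathsf k|_m$ be the supremum of $|\rho^{|\alpha|}\partial^\alpha\mathsf k|$ on $\mathrm{supp}\,\phi_j\cap f^{-1}\mathrm{supp}\,\phi_i$, over all $i,j$ and all $|\alpha|\le m$.

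Split the lift of $\mathcal K$ as $\mathbf k_0+\mathbf k_++\mathbf k_-$. The part $\mathbf k_0$ keeps the entries with $\gamma(a)=\gamma(b)=0$, and $\mathbf k_+$ keeps those with $\gamma(a)>\gamma(b)$. The next lemma is a semiclassical version of the decomposition of Baladi and Tsujii [BT1].

**Lemma 2.1.** Let $m_s=\lceil2s/\beta\rceil+2d+1$. For the norms of $\mathcal H$ and for $m\ge m_s$,
$$\|\mathbf k_0\|\le|\mathsf k|_0,\qquad\|\mathbf k_+\|\le\frac{|\mathsf k|_0}{e^s-1},\qquad\|\mathbf k_-\|\le C_m\Lambda^{m_s-m}|\mathsf k|_m .$$

*Proof.* The $L^2$ norm of $\mathcal K$ is at most $|\mathsf k|_0$. The entries with $\gamma(a)-\gamma(b)=j$ form an orthogonal sum of blocks, whose norm on $\mathcal H$ is at most $e^{-sj}|\mathsf k|_0$. This gives the first two bounds.

Let $a=(i,k)$ and $b=(j,l)$. The entry vanishes unless $x_i$ is within $C\rho$ of $f(x_j)$. In that case it equals
$$\int e^{\sqrt{-1}(l\cdot y-k\cdot h(y))}\,\mathsf a(y)\,dy .$$
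Here $h$ is $f$ read in the charts rescaled by $\rho$, and its derivatives are bounded. The amplitude is supported in the unit ball, and $\|\mathsf a\|_{C^m}\le C_m|\mathsf k|_m$.

Suppose that $|l-{}^tDh(y)k|\le c(|k|+|l|)$ at some point of the support, with $c$ small. Then $|\xi_a|\asymp|\xi_b|$. By continuity of the splitting,
$$|\xi_a^+|\ge e^{2\beta}|\xi_b^+|-c'|\xi_b|,\qquad|\xi_b^-|\ge e^{2\beta}|\xi_a^-|-c'|\xi_a|,$$
with $c'$ as small as we wish. If $\gamma(b)>0$, this gives $|\xi_a^+|\ge e^\beta|\xi_b|$ and $|\xi_a^-|\le|\xi_b|$, so $\gamma(a)>\gamma(b)$. By symmetry, $\gamma(a)<0$ also implies $\gamma(a)>\gamma(b)$.

For an entry of $\mathbf k_-$ we have $\gamma(a)\le\gamma(b)$, and either $\gamma(b)>0$ or $\gamma(a)<0$. The phase is therefore non-stationary, and $|k|+|l|\ge\Lambda/C$. Integration by parts bounds the entry by $C_m|\mathsf k|_m(|k|+|l|)^{-m}$. The ratio of the weights is at most $C(|k|+|l|)^{2s/\beta}$, and Schur's test concludes. ∎

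Let $\mathbf T=\mathbf T[g]$ be the lift of $F$. In charts, $U$ carries a phase $e^{2\pi iN\mathcal A}$ with $d\mathcal A=\pm(f^*\eta-\eta)$. This form is $O(\rho)$ on the supports, so $|\mathsf k|_m\le C_m\max_{j\le m}\rho^j\|g\|_{C^j}$. In particular $\|\mathbf T[g]\|\le C\|g\|_{C^{m_s}}$.

Now fix $r>0$ and $A,A'\ge1$. Choose $s$ with $A/(e^s-1)\le r/10$, and put
$$\mathcal B=\{g:\ \|g\|_\infty\le A,\ \|g\|_{C^{m_s+3d+2}}\le A'\}.$$
*Until the end of Section 5, all constants and all $o(1)$ are uniform for $g\in\mathcal B$.*

Mollifying at scale $\rho$ with an even kernel, write $g=g_1+g_2$ with $\|g_1\|_{C^j}\le C_jA\rho^{-j}$ for all $j$ and $\|g_2\|_{C^{m_s}}\le C\rho^2$. Lemma 2.1 and the choice of $\Lambda$ then give
$$\|\mathbf T_-\|=O(N^{-1}),\qquad\|\mathbf T_b\|\le r/8,\quad\text{where }\mathbf T_b:=\mathbf T_++\mathbf T_- . \tag{2.1}$$

So the essential spectral radius of $\mathbf T$ is at most $r/8$. The completion of the smooth sections for the norm $\|\mathcal Tu\|_{\mathcal H}$ embeds in the distributions, because the weights are polynomial in $k$. The map $\mathcal T$ identifies this completion with a closed subspace of $\mathcal H$ containing the range of $\mathbf T$.

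By [BT2, Appendix A], two Banach spaces of distributions in which smooth sections are dense give the same eigenvalues and multiplicities outside both essential spectral radii. Hence the eigenvalues of $\mathbf T$ of modulus greater than $r/8$ are exactly the resonances of such modulus.

### 2.3 The determinant

For $|z|\le4/r$ put
$$\mathbf R_b=(1-z\mathbf T_b)^{-1},\qquad\mathbf R=(1-z\mathbf T)^{-1},\qquad\mathcal D(z)=\det(1-z\mathbf R_b\mathbf T_0).$$
Then $\|\mathbf R_b\|\le2$, $\mathcal D(0)=1$ and $\log|\mathcal D|\le N^{d+1}$. The zeros of $\mathcal D$ are the inverses of the resonances, with multiplicity. Writing $\operatorname{av}$ for the average over $|z|=1/r$, Jensen's formula gives
$$J_N[g](r)=\operatorname{av}\log|\mathcal D| . \tag{2.2}$$

Set $n=\lfloor c\log N\rfloor$, with $c>0$ so small that each factor $e^{Cn}$ occurring in Sections 2–4 is at most $N^{1/100}$. Put $B_n=\Pi_0\mathbf T^n\Pi_0$ and $z_k=e^{2\pi ik/n}z$ for $0\le k<n$.

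**Lemma 2.2.** For $|z|=1/r$ there is a matrix $X$ on $\mathcal H_0$ such that $\|X\|\le e^{Cn}$ and
$$\sum_k\log|\mathcal D(z_k)|=\log|\det(1-X)|+O(N^{d-1/2}),$$
$$\|X-z^nB_n\|_1+\|X^2-z^{2n}B_{2n}\|_1=O(N^{d-1/2}),$$
$$\|(1-X)^{-1}\|\le C\max_k\|\mathbf R(z_k)\| .$$

*Proof.* Since $\mathbf T_+$ raises the level, $\Pi_0(1-z\mathbf T_+)^{-1}\Pi_0=\Pi_0$ and $\Pi_0(\mathbf T_0+\mathbf T_+)^n\Pi_0=\mathbf T_0^n$. By (2.1), $B_n=\mathbf T_0^n+O(e^{Cn}/N)$, and likewise for $2n$.

Moreover $\mathcal D(z)=\det P(z)$, where $P(z)$ is the matrix on $\mathcal H_0$ given by
$$P(z)=1-z\Pi_0\mathbf R_b\mathbf T_0=1-z\mathbf T_0+O(N^{-1}).$$
Its inverse is $\Pi_0\mathbf R\mathbf R_b^{-1}\Pi_0$.

By the discrete Fourier transform, $\bigoplus_kP(z_k)$ is unitarily equivalent to $1-z\mathbf T_0\otimes\mathsf S+O(N^{-1})$, where $\mathsf S$ is the cyclic shift on $\mathbb C^n$. Split off the first coordinate of $\mathbb C^n$. The remaining diagonal block is a unipotent matrix plus $O(N^{-1})$. Its inverse has norm at most $e^{Cn}$, and the logarithm of its determinant is $O(N^{d-1/2})$.

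Its Schur complement is $1-X$, with $X=z^n\mathbf T_0^n+O(e^{Cn}/N)$. Finally, $(1-X)^{-1}$ is a diagonal block of the inverse of the whole matrix. ∎

### 2.4 Sketch of the proofs

The singular values of $B_n$ are about $R_\alpha^n$, each with multiplicity about $N^d\,\mathrm{Vol}$. This bounds (2.2) from above.

The same description of $B_{2n}$ implies that the lower bound can be spoiled only by $o(N^d)$ singular values of $1-X$. If the resolvent is polynomially bounded, each of these costs $O(\log N)$. The total cost is negligible after division by $n\asymp\log N$. So it suffices to prove an almost polynomial resolvent bound for random potentials.

## 3 Singular values at logarithmic times

For a finite rank operator $X$ with singular values $s_j$, put
$$\mathcal L(X)=\sum\log^+s_j\ \le\ \mathcal S(X)=\sum\log(1+s_j).$$
Both functionals are additive on direct sums, do not increase under multiplication by contractions, and are $1$-Lipschitz for $\|\cdot\|_1$ (Mirsky). We also have $\mathcal S(X+Y)\le\mathcal S(X)+\mathcal S(Y)$ (Rotfel'd) and $\log|\det(1-X)|\le\mathcal S(X)$ (Weyl). See [Bh].

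Let $\sigma_1\ge\dots\ge\sigma_d\ge e^{2\beta n}/C$ be the $d$ largest singular values of $D_xf^n$. Put
$$g^{(n)}(x)=\prod_{j=1}^ng(f^jx),\qquad\sigma^{-\alpha-1/2}=\prod_i\sigma_i^{-\alpha_i-1/2},\qquad w_\alpha(x)=|g^{(n)}(x)|\,\sigma^{-\alpha-1/2}.$$
Fix an integer $K_0\ge1$ with $Ae^{-2\beta K_0}\le r/4$.

**Proposition 3.1.** There is $\kappa>0$ such that, for $t\in[r/2,2r]$,
$$\mathcal S(t^{-n}B_n)\le N^d\int_M\sum_{|\alpha|\le K_0}\log\big(1+N^{o(1)}t^{-n}w_\alpha\big)\,dx+O(N^{d-\kappa}),$$
$$\mathcal L(t^{-n}B_n)\ge N^d\int_M\sum_{|\alpha|\le K_0}\log^+\big(t^{-n}w_\alpha/C\big)\,dx-O(N^{d-\kappa}).$$
The same holds with $2n$ in place of $n$.

### 3.1 The linear model

After rescaling a chart by $\rho$, the connection of $L^N$ becomes $d+2\pi i\,q\cdot dp$. We use the tensor decomposition of [Fa, FT1], identifying $L^2(\mathbb R^d_\nu)\otimes L^2(\mathbb R^d_\zeta)$ with $L^2(\mathbb R^{2d})$ by the unitary map
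$$v\mapsto\int v(\nu,q-\nu)\,e^{-2\pi i\nu\cdot p}\,d\nu .$$
The covariant derivatives become $\partial_\zeta$ and $2\pi i\zeta$. Push-forward by $(q,p)\mapsto(\sigma q,p/\sigma)$ becomes $\mathsf D\otimes\mathsf D$, where $\mathsf Dv(\zeta)=\sigma^{-1/2}v(\zeta/\sigma)$.

Let $h_\alpha$ be the Hermite functions, with $h_0$ proportional to $e^{-\pi|\zeta|^2}$. Let $\mathsf H_K$ be the orthogonal projector onto the span of those with $|\alpha|\le K$, and put $P_K=1\otimes\mathsf H_K$. This is a spectral projector of the covariant Laplacian of the model.

**Lemma 3.2.** For $\sigma_i\ge1$, $t>0$ and $K\ge2$, with $C$ depending only on $d$ and $K_0$,
$$\mathcal L(t\,\mathsf H_{K_0}\mathsf D\mathsf H_{K_0})\ge\sum_{|\alpha|\le K_0}\log^+\big(t\sigma^{-\alpha-1/2}/C\big),$$
$$\mathcal S(t\,\mathsf H_K\mathsf D\mathsf H_K)\le\sum_{|\alpha|\le K_0}\log\big(1+tK^C\sigma^{-\alpha-1/2}\big)+tK^C(\min\sigma_i)^{-K_0}.$$

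*Proof.* We have
$$\big\langle\zeta^{\alpha'}e^{-\pi|\zeta|^2},\,\mathsf D\,\zeta^\alpha e^{-\pi|\zeta|^2}\big\rangle=\sigma^{-\alpha-1/2}\int\zeta^{\alpha+\alpha'}e^{-\pi\sum(1+\sigma_i^{-2})\zeta_i^2}\,d\zeta .$$
For $|\alpha|,|\alpha'|\le K_0$ the integrals form a positive definite matrix, uniformly in $\sigma$. This proves the first bound.

For unit vectors $u,v$ in the range of $\mathsf H_K$, the derivatives of $v$ and the moments of $|u|$ of order at most $K_0+1$ are bounded by $K^C$. Taylor's formula gives
$$\langle u,\mathsf Dv\rangle=\sum_{|\alpha|\le K_0}\sigma^{-\alpha-1/2}\,\frac{\partial^\alpha v(0)}{\alpha!}\int\bar u\,\zeta^\alpha\,d\zeta+O\big(K^C(\min\sigma_i)^{-K_0}\big).$$
Each term of the sum has rank one, and the remainder has rank at most $K^C$. Subadditivity of $\mathcal S$ concludes. ∎

The next lemma follows the argument of H. J. Landau [La].

**Lemma 3.3.** Let $Q\subset\mathbb R^{2d}$ be bounded, with volume $|Q|$ and finite perimeter $|\partial Q|$. There is an orthogonal projector $E_Q$ on $L^2(\mathbb R^d_\nu)$, of rank $|Q|+O(|\partial Q|)$, such that for $K\ge1$
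$$\|1_QP_K-E_Q\otimes\mathsf H_K\|_2^2\le CK^C|\partial Q| .$$

*Proof.* Let $\mathsf e_{\alpha\alpha'}=1\otimes h_\alpha\langle h_{\alpha'},\cdot\rangle$. Its integral kernel is $\int h_\alpha(q-\nu)h_{\alpha'}(q'-\nu)e^{-2\pi i\nu\cdot(p-p')}d\nu$. On the diagonal it equals $\delta_{\alpha\alpha'}$. Its modulus is a function $k(x-x')$, and by Plancherel's formula $\int k^2=1$ and $\int|w|^2k(w)^2dw\le CK$ for $|\alpha|,|\alpha'|\le K$. Hence
$$\|[1_Q,\mathsf e_{\alpha\alpha'}]\|_2^2=\int k(w)^2\,|Q\,\triangle\,(Q+w)|\,dw\le CK^{1/2}|\partial Q| .$$

Define $T_Q$ by $\mathsf e_{00}1_Q\mathsf e_{00}=T_Q\otimes\mathsf H_0$. Then $0\le T_Q\le1$ and $\operatorname{Tr}T_Q=|Q|$. Also
$$\operatorname{Tr}(T_Q-T_Q^2)=\|(1-\mathsf e_{00})1_Q\mathsf e_{00}\|_2^2\le C|\partial Q| .$$
So the spectral projector $E_Q$ of $T_Q$ on $(\frac12,1]$ satisfies $\|T_Q-E_Q\|_1\le C|\partial Q|$.

Finally, $1_QP_K=\sum_{|\alpha|\le K}1_Q\mathsf e_{\alpha0}\mathsf e_{0\alpha}$. This differs by commutator terms from $\sum\mathsf e_{\alpha0}1_Q\mathsf e_{0\alpha}=T_Q\otimes\mathsf H_K$. ∎

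### 3.2 Proof of Proposition 3.1

**Step 1: cells.** Subdivide the simplices of a fixed smooth triangulation by grids of mesh $\ell=N^{-2/5}$. This partitions $M$ into cells $Q$ of diameter $O(\ell)$. After rescaling by $\rho$, their total perimeter is $O(N^{d-1/10})$, and so is the volume of an $O(1)$-neighbourhood of their boundaries. For the cells $Q'=f^nQ$ the latter volume is at most $e^{Cn}N^{d-1/10}$.

Choose any $x_Q\in Q$. By the symplectic singular value decomposition, there are charts of our family at $x_Q$ and $f^nx_Q$ in which $D_{x_Q}f^n=\mathrm{diag}(\sigma,\sigma^{-1})$. We view $Q$ and $Q'$ in these charts, rescaled by $\rho$.

For families of operators indexed by the cells, write $Y_Q\approx Z_Q$ if
$$\sum_Q\|Y_Q-Z_Q\|_2^2\le e^{Cn}N^{d-1/10+o(1)} .$$
If the total ranks are at most $N^{d+o(1)}$, this implies
$$\sum_Q\|Y_Q-Z_Q\|_1\le e^{Cn}N^{d-1/20+o(1)} .$$
Such errors are negligible in the proposition.

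Let $\mathcal T_Qu=(\langle e_b,u\rangle)_b$, where $b$ runs over the indices of level $0$ with $e_b$ supported in $Q$. Define $\mathcal T_{Q'}$ in the same way. These maps are contractions. Deleting at most $e^{Cn}N^{d-1/10+o(1)}$ rows and columns, which is negligible, turns $B_n$ into
$$\bigoplus_QB_Q,\qquad B_Q=\mathcal T_{Q'}F^n\mathcal T_Q^* .$$

**Step 2: linearization.** Before rescaling, $f^n$ differs from its linear part by $O(e^{Cn}|x|^2)$. The linear part preserves $q\cdot dp$, so $(f^n)^*\eta-\eta=O(e^{Cn}|x|^2)$. Thus the phase of $U^n$ varies over $Q$ by $O(e^{Cn}N\ell^3)=O(e^{Cn}N^{-1/5})$.

After rescaling, the error in position is $O(e^{Cn}\ell^2/\rho)=O(e^{Cn}N^{-3/10})$. Each $e_b$ is bounded, has support of bounded volume, and has gradient $O(\Lambda+\ell/\rho)=O(N^{1/10})$. Therefore
$$\|U^ne_b-c_Q(\mathsf D\otimes\mathsf D)e_b\|\le e^{Cn}N^{-1/5},$$
with a constant $c_Q$ of modulus one. Also $g^{(n)}$ varies by $O(e^{Cn}\ell)$ on $Q$. With $g_Q=c_Q\,g^{(n)}(x_Q)$, and since $U^ne_b$ is supported in $Q'$, we get
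$$B_Q\approx g_Q\,\mathcal T_{Q'}(\mathsf D\otimes\mathsf D)\mathcal T_Q^*,\qquad1_{Q'}(\mathsf D\otimes\mathsf D)\mathcal T_Q^*\approx(\mathsf D\otimes\mathsf D)\mathcal T_Q^* . \tag{3.1}$$

**Step 3: upper bound.** Take $K=\Lambda^3$. For $b$ of level $0$, the rescaled covariant derivatives of $e_b$ of order $m$ are $O(\Lambda^m)$, in any chart of the family. Hence $\|(1-P_K)e_b\|\le C_m(\Lambda^2/K)^m=O(N^{-1})$.

It follows that $\mathcal T_{Q'}\approx\mathcal T_{Q'}P_K$. By Lemma 3.3, also
$$\mathcal T_Q^*\approx P_K1_Q\mathcal T_Q^*\approx(E_Q\otimes\mathsf H_K)\mathcal T_Q^* .$$
So (3.1) gives
$$B_Q\approx g_Q\,\mathcal T_{Q'}\big(\mathsf DE_Q\otimes\mathsf H_K\mathsf D\mathsf H_K\big)\mathcal T_Q^* .$$
Up to a negligible error, $\mathcal S(t^{-n}B_n)$ is therefore at most
$$\sum_Q\operatorname{rank}E_Q\cdot\mathcal S\big(t^{-n}g_Q\,\mathsf H_K\mathsf D\mathsf H_K\big).$$
Apply Lemma 3.2. Its last term is $O(N^{o(1)}2^{-n})$ by the choice of $K_0$. Finally, choose each $x_Q$ so that the integrand in the proposition is at most its mean over $Q$. This gives the upper bound.

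**Step 4: lower bound.** Take $K=K_0$ and $G_Q=\mathcal T_Q^*\mathcal T_Q$, so that $0\le G_Q\le1_Q$. The operator $1_Q-G_Q$ is a sum of two terms:

- a multiplication operator supported in the boundary layer of $Q$;
- the sum of $e_b\langle e_b,\cdot\rangle$ over the packets of nonzero level supported in $Q$.

The first term contributes to $\operatorname{Tr}P_K(1_Q-G_Q)P_K$ at most a constant times the volume of the layer. For the second, the covariant derivatives of unit vectors in the range of $P_K$ are bounded in $L^2$. Integration by parts then gives $\|P_Ke_{(j,l)}\|\le C_m|l|^{-m}$, and here $|l|\ge\Lambda/C$.

Consequently $G_QP_K\approx1_QP_K$, and similarly $G_{Q'}P_K\approx1_{Q'}P_K$. With (3.1) and Lemma 3.3 we obtain
$$P_K\mathcal T_{Q'}^*\,B_Q\,\mathcal T_QP_K\approx g_Q\,P_K(\mathsf D\otimes\mathsf D)1_QP_K\approx g_Q\,\mathsf DE_Q\otimes\mathsf H_K\mathsf D\mathsf H_K .$$
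Apply Lemma 3.2, now choosing each $x_Q$ so that the integrand is at least its mean over $Q$. ∎

### 3.3 Proof of Theorem 1.1

By Oseledets' theorem, $n^{-1}\log\sigma_i\to\chi_i$ in $L^1$. Birkhoff averages converge in $L^1$, uniformly on compact subsets of $C^0(M)$. Let $V$ range over such a compact set, and let $t\in[r/2,2r]$. Proposition 3.1 gives, uniformly,
$$\mathcal S(t^{-n}B_n)\le nN^d\big(\Phi_V(t)+o(1)\big)\qquad\text{if }|g|\le e^V, \tag{3.2}$$
$$\mathcal L(t^{-n}B_n)=nN^d\big(\Phi_V(t)+o(1)\big)\qquad\text{if }|g|=e^V. \tag{3.3}$$
The same holds for $2n$. In (3.3) we used that $R_\alpha<t$ for $|\alpha|>K_0$.

By (2.2), Lemma 2.2 and Weyl's inequality,
$$J_N[g](r)\le n^{-1}\mathcal S(r^{-n}B_n)+O(N^{d-1/2}). \tag{3.4}$$
For part 1, apply (3.2) with $V=\log(|g|+\epsilon)$ and let $\epsilon\to0$.

For part 2, consider the Hölder function $V-\frac12\log|\det Df|_{E_u}|$, whose mean is $\log R_0$. Each $w_\alpha$ is at most a constant times the exponential of its Birkhoff sum. The set where the Birkhoff average of a Hölder function differs from its mean by more than $\epsilon$ has volume $O(e^{-c_\epsilon n})$, with $c_\epsilon>0$ [Yo]. So for $r>R_0$ the integral in Proposition 3.1 is bounded by a negative power of $N$. By (3.4), $J_N(r)=O(N^{d-\kappa})$ for some $\kappa>0$. Applying this at a slightly smaller radius bounds the number of resonances. ∎

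## 4 Lower bound for the determinant

**Lemma 4.1. "An avalanche inequality".** Let $X$ be an $m\times m$ matrix with $1-X$ invertible, and let $0<\tau\le1/100$. Let $k$ be the number of singular values of $X$ greater than $1$, and $b$ the number in $(\tau^4,\tau^{-4})$. Put
$$\Delta=2\mathcal L(X)-\mathcal L(X^2),\qquad\Theta=(1+\|X\|)\big(1+\|(1-X)^{-1}\|\big).$$
Then
$$\log|\det(1-X)|\ge\mathcal L(X)-\Big(\frac{\Delta}{\log(1/\tau)}+6b\Big)\log\Theta-(k+3b)\log\frac4\tau-6m\tau^2 .$$

*Proof.* Write $X=O_1SO_2^*$, with $O_1,O_2$ unitary and $S$ diagonal and decreasing. Put $O=O_2^*O_1$, $S_+=\max(S,1)$ and $S_-=\min(S,1)$. Define
$$Y=S_+^{-1/2}O^*S_+^{-1/2}-S_-,\qquad Z=S_-OS_- .$$
Since $1-X=O_1S_+^{1/2}YS_+^{1/2}O_2^*$, we have $|\det(1-X)|=e^{\mathcal L(X)}|\det Y|$ and $\|Y^{-1}\|\le\Theta$.

Split $\mathbb C^m=\mathbb C^k\oplus\mathbb C^{m-k}$. From the definition of $b$:

- $Y$ is $\mathrm{diag}(-1,O_{22}^*)$ plus a matrix of rank at most $3b$ plus a matrix of norm at most $3\tau^2$;
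- $Z$ is $\mathrm{diag}(O_{11},0)$ plus a matrix of rank at most $2b$ plus a matrix of norm at most $2\tau^4$.

We have $X^2=O_1S_+ZS_+O_2^*$, so Horn's inequalities [Bh] give
$$\mathcal L(X^2)\le\sum_j\log^+\big(s_j(S_+)^2s_j(Z)\big).$$
Here $\|Z\|\le1$, and $s_j(S_+)\ge\tau^{-4}$ for $j\le k-b$. So at most $\Delta/\log(1/\tau)$ indices $j\le k-b$ have $s_j(Z)\le\tau$. Therefore $O_{11}$ has at most $b'=3b+\Delta/\log(1/\tau)$ singular values in $[0,\tau/2]$.

Since $O$ is unitary, $O_{11}^*O_{11}=1-O_{21}^*O_{21}$ and $O_{22}O_{22}^*=1-O_{21}O_{21}^*$. So $O_{11}$ and $O_{22}$ have the same singular values in $[0,1)$, with multiplicity.

It follows that $Y$ has at most $k+3b$ singular values below $1-3\tau^2$, and at most $b'+3b$ below $\tau/4$. All of them are at least $1/\Theta$. Taking their product proves the lemma. ∎

Let $\mathcal V$ be the set of smooth real $V$ with $\langle V\rangle=0$, $e^V\in\mathcal B$ and $e^{-V}\le A$. It is relatively compact in $C^0(M)$. For all $V\in\mathcal V$, the radii $R_\alpha$ and the function $\Phi_V=\Phi_0$ are the same.

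**Proposition 4.2.** Suppose that $r$ is none of the $R_\alpha$. There is a sequence $\eta_N\to0$ such that, for all $V\in\mathcal V$,
$$N^{-d}J_N[e^V](r)\ge\Phi_0(r)-\frac{\eta_N}{\log N}\,\operatorname{av}\log\Big(N+\max_k\|\mathbf R(z_k)\|\Big).$$

*Proof.* Choose $\delta\in(0,1/4)$ such that $u\mapsto\Phi_0(re^u)$ is affine on $[-2\delta,2\delta]$. Let $X$ be the matrix of Lemma 2.2. By (3.3), for $|u|\le2\delta$,
$$\mathcal L(e^{-un}X)=nN^d\big(\Phi_0(re^u)+o(1)\big),\qquad\mathcal L(X^2)=2nN^d\big(\Phi_0(r)+o(1)\big).$$
Thus $\Delta=o(nN^d)$ and $k\le\mathcal L(e^{\delta n}X)/(\delta n)=O(N^d)$. The number of singular values of $X$ in $(e^{-\delta n},e^{\delta n})$ is at most
$$\frac{\mathcal L(e^{2\delta n}X)+\mathcal L(e^{-2\delta n}X)-2\mathcal L(X)}{\delta n}=o(N^d).$$

Apply Lemma 4.1 with $\tau=e^{-\delta_Nn}$, where $\delta_N\to0$ so slowly that $\tau\to0$, $\Delta/(\delta_Nn)=o(N^d)$ and $\tau^2\dim\mathcal H_0=o(N^d)$. Then $b=o(N^d)$, and
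$$\log|\det(1-X)|\ge nN^d\big(\Phi_0(r)-o(1)\big)-o(N^d)\log\Big(N+\max_k\|\mathbf R(z_k)\|\Big).$$
Divide by $n$, average over $z$, and use (2.2) and Lemma 2.2. ∎

## 5 The resolvent and the variation of the potential

Let $\partial_j$ denote the derivative with respect to $V$ in the direction $\varphi_j$.

**Proposition 5.1.** There is $C_*\ge1$ such that, for $V\in\mathcal V$, $|z|=1/r$ and $\mathcal D(z)\ne0$,
$$\|\mathbf R(z)\|\le N^{C_*}\Big(1+\max_{0\le j\le N^{C_*}}|\partial_j\log\mathcal D(z)|\Big).$$

*Proof.* Put $g=e^V$ and $\mathbf K=\mathbf R-\mathbf R_b=z\mathbf R_b\mathbf T_0\mathbf R$. This operator has rank at most $N^{d+1}$. From the identity
$$\mathbf R=\mathbf R_b+z\mathbf R_b\mathbf T_0\mathbf R_b+z^2\mathbf R_b\mathbf T_0\mathbf R\mathbf T_0\mathbf R_b$$
we get
$$\|\mathbf R\|+\|\mathbf K\|\le N^C\Big(1+\max_{\gamma(a)=\gamma(b)=0}|\mathbf R_{ab}|\Big). \tag{5.1}$$

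**Step 1: the derivative of the determinant.** For $\psi\in C^\infty(M,\mathbb C)$ put $\Gamma(\psi)=\operatorname{Tr}(\mathbf K\,\mathbf T[\psi g])$. Then $|\Gamma(\psi)|\le N^C\|\mathbf K\|\,\|\psi\|_{C^{m_s}}$.

Let $\mathbf T'=\mathbf T[\varphi_jg]$. Since $(1-z\mathbf R_b\mathbf T_0)^{-1}\mathbf R_b=\mathbf R$,
$$\partial_j\log\mathcal D=-z\operatorname{Tr}\big(\mathbf R\mathbf T_0'+z\mathbf R\mathbf T_b'\mathbf R_b\mathbf T_0\big)=-z\,\Gamma(\varphi_j)-z\operatorname{Tr}(\mathbf R_b\mathbf T_0').$$
The last trace is $O(N^C\|\varphi_j\|_\infty)$.

Expand $\psi$ in the basis $(\varphi_j)$. By the Sobolev embedding and Weyl's law for the Laplacian, the tail $j>J$ has $C^{m_s}$ norm at most $CJ^{-1}\|\psi\|_{C^{m'}}$, where $m'=m_s+3d+1$. Therefore
$$|\Gamma(\psi)|\le N^C\|\psi\|_{C^{m'}}\Big(J^C\big(1+\max_{j\le J}|\partial_j\log\mathcal D|\big)+J^{-1}\|\mathbf K\|\Big). \tag{5.2}$$

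**Step 2: mixing.** Let $U_\circ\phi=\phi\circ f^{-1}$ act on functions. Let $\mathbf U$ be its lift, and let $\mathbf E$ be the lift of $\phi\mapsto\langle\phi\rangle$. Correlations of $C^1$ functions decay exponentially, with a bound proportional to the product of the $C^1$ norms [Bo]. Hence, for some $\theta<1$ and all $l\ge0$,
$$\|\Pi_0(\mathbf U^l-\mathbf E)\Pi_0\|\le N^C\theta^l .$$

By Lemma 2.1, $\mathbf U=\mathbf U_0+\mathbf U_b$ with $\|\mathbf U_b\|\le\frac12$. Sort the terms of $\mathbf U^p$ by the first and last occurrence of $\mathbf U_0$:
$$\mathbf U^p=\mathbf U_b^p+\sum_{i+j=p-1}\mathbf U_b^i\mathbf U_0\mathbf U_b^j+\sum_{i+j\le p-2}\mathbf U_b^i\mathbf U_0\,\mathbf U^{p-2-i-j}\,\mathbf U_0\mathbf U_b^j .$$
This shows that $\mathbf U^p$ converges exponentially fast in norm. By mixing, its entries converge to those of $\mathbf E$. So for some $\theta_1<1$,
$$\|\mathbf U^p-\mathbf E\|\le N^C\theta_1^p . \tag{5.3}$$

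**Step 3: a potential that imitates a rank one operator.** Let $a,b$ have level $0$, and put $u=Fe_b$ and $v=F^*e_a$. Write $(\cdot,\cdot)$ for the pointwise Hermitian product. For $p\ge2$ define
$$Y_pw=\big((v,w)\circ f^{-p}\big)\,u .$$
We compute the lift $\mathbf Y_p$ of this operator in two ways.

First, $Y_p$ is the composition of three operators: $w\mapsto(v,w)\circ f^{-1}$, then $U_\circ^{p-2}$, then $\phi\mapsto(\phi\circ f^{-1})u$. By Lemma 2.1, the first and the last have lifts of norm at most $N^C$. By (5.3), $\mathbf Y_p$ is within $N^C\theta_1^p$ of the lift of $w\mapsto\mathrm{Vol}^{-1}\langle v,w\rangle u$. Consequently
$$\operatorname{Tr}(\mathbf K\mathbf Y_p)=\mathrm{Vol}^{-1}(\mathbf T\mathbf K\mathbf T)_{ab}+O\big(N^C\theta_1^p\|\mathbf K\|\big),$$
and $z^2\mathbf T\mathbf K\mathbf T=\mathbf R+O(1)$.

Second, the fibres are one-dimensional, so
$$Y_pw=(U^pv,U^pw)\,u=(U^pv,u)\,U^pw=\psi\,F^pw,\qquad\psi:=\frac{(U^pv,u)}{g^{(p)}\circ f^{-p}} .$$
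Since $U$ preserves the connection and $g\ge1/A$, we have $\|\psi\|_{C^{m'}}\le N^Ce^{Cp}$. Thus $\mathbf Y_p=\mathbf T[\psi g]\,\mathbf T^{p-1}$.

Iterating $z\mathbf T\mathbf K=\mathbf K-z\mathbf T_0\mathbf R_b$ gives $\|z^{p-1}\mathbf T^{p-1}\mathbf K-\mathbf K\|_1\le N^Ce^{Cp}$. By cyclicity of the trace,
$$\operatorname{Tr}(\mathbf K\mathbf Y_p)=z^{1-p}\,\Gamma(\psi)+O(N^Ce^{Cp}).$$

**Step 4: conclusion.** Comparing the two computations and using (5.2), we find
$$|\mathbf R_{ab}|\le N^Ce^{Cp}J^C\big(1+\max_{j\le J}|\partial_j\log\mathcal D|\big)+N^C\big(\theta_1^p+e^{Cp}J^{-1}\big)\|\mathbf K\| .$$
Insert this in (5.1). Take $p$ to be a large multiple of $\log N$, and then $J$ a large power of $N$. The coefficient of $\|\mathbf K\|$ on the right is then at most $\frac12$, and that term can be absorbed. ∎

## 6 Proof of Theorem 1.2

Adding a constant to $V$ rescales both sides of (1.1), so we assume $\langle V\rangle=0$.

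### 6.1 Distribution of the moduli

Consider the countably many triples $(r,A,A')$ in which $A,A'$ are integers and $r$ is rational and different from the $R_\alpha$. Each triple has a sequence $\eta_N$ from Proposition 4.2 and an exponent $C_*$ from Proposition 5.1. Put $J=\lfloor N^{C_*}\rfloor$.

By a diagonal argument, choose a nondecreasing sequence $a_j\to\infty$, with $a_j\ge0$, such that $\eta_Na_J\to0$ for every triple. Set $c_j=j^{-a_j}$. The series defining $W$ then converges in $C^\infty$, uniformly in $\vartheta$.

Fix $V$, the sequence $(t_N)$ and such an $r$, and put $V_N=V+t_NW$. Choose $A,A'$ so that $V_N\in\mathcal V$ for all $N$ and $\vartheta$. We also require that $e^{V_N}$ stay in $\mathcal B$ when any one $\vartheta_j$ is replaced by a complex number of modulus at most $4$.

We use E. Landau's lemma [Ti, §3.9]. Let $h$ be holomorphic near $|t|\le4$, with $h(0)\ne0$ and $|h|\le e^B|h(0)|$. Then on $|t|\le1$,
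$$\frac{h'(t)}{h(t)}=\sum_{t'}\frac1{t-t'}+O(B),$$
where $t'$ runs over the $O(B)$ zeros in $|t'|\le2$. Hence the integral of $|h'/h|^{1/2}$, over $[-1,1]$ or over the unit circle, is at most $C(1+B)$.

For $j\ge1$, apply this to $\mathcal D(z)$ as a function of $\vartheta_j$, with $B=N^{d+1}-\log|\mathcal D(z)|_{\vartheta_j=0}$. By (2.2), $\operatorname{av}B\le N^{d+1}$. Also $\partial_{\vartheta_j}=t_Nc_j\partial_j$, and $t_Nc_j\ge c_J^2$ for $j\le J$. Therefore
$$\mathbb E\operatorname{av}|\partial_j\log\mathcal D|^{1/2}\le CN^{d+1}/c_J\qquad(1\le j\le J).$$
Since $\varphi_0$ is constant, $\partial_0$ is a multiple of $z\partial_z$. Landau's lemma in the variable $z$ gives the same bound for $j=0$.

By Proposition 5.1, $\mathbb E\operatorname{av}\|\mathbf R\|^{1/2}\le N^C/c_J$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\operatorname{av}\|\mathbf R\|^{1/2}\le N^{C+2}/c_J$ for all large $N$. Concavity of the logarithm then gives
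$$\operatorname{av}\log\Big(N+\max_k\|\mathbf R(z_k)\|\Big)\le2\log\operatorname{av}\Big(N^{1/2}+\sum_k\|\mathbf R(z_k)\|^{1/2}\Big)\le C(1+a_J)\log N .$$

Since $\eta_N(1+a_J)\to0$, Proposition 4.2 together with (3.2) and (3.4) yields
$$N^{-d}J_N[e^{V_N}](r)\longrightarrow\Phi_0(r). \tag{6.1}$$
Almost surely this holds for all the countably many $r$ considered. By monotonicity in $r$, it then holds for every $r>0$.

### 6.2 Equidistribution of the arguments

Assume (6.1), and write $\mu_N=\mu_N[e^{V_N}]$. For $\varsigma\in C_c^\infty(0,\infty)$ put
$$\phi_\varsigma(\lambda)=\int\log^+(|\lambda|/r)\,\varsigma(r)\,dr .$$
Its Laplacian is $\varsigma(|\lambda|)/|\lambda|$. By (6.1), $\int\phi_\varsigma\,d\mu_N\to\int\phi_\varsigma\,d\mu_V$. Every radial function in $C_c^\infty(\mathbb C^*)$ has this form. So it remains to prove, for real $\phi\in C_c^\infty(\mathbb C^*)$ and $\theta\in\mathbb R$, that
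$$\int\big(\phi(e^{i\theta}\lambda)-\phi(\lambda)\big)\,d\mu_N(\lambda)\longrightarrow0 . \tag{6.2}$$

Choose $\varsigma\ge0$ so large that the functions $\phi_\pm=\phi_\varsigma\pm\phi$ are nonnegative and subharmonic. They vanish near $0$.

Let $\epsilon>0$. By Rokhlin's lemma and approximation in $L^1$, there is a smooth $h:M\to S^1$ such that
$$b=e^{i\theta}\,\frac h{h\circ f^{-1}}-1\qquad\text{satisfies}\qquad\langle|b|\rangle\le\epsilon .$$
For $t\in\mathbb C$ put $g_t=e^{V_N}(1+tb)$. Then $g_1U=e^{i\theta}\,h\,(g_0U)\,h^{-1}$, so $\mu_N[g_1]$ is $\mu_N$ rotated by $\theta$.

The functions $H_\pm(t)=\int\phi_\pm\,d\mu_N[g_t]$ are nonnegative and subharmonic. Indeed, locally in $t$, the resonances outside a small circle are the roots of a monic polynomial with holomorphic coefficients.

Fix $\varrho>1$. Poisson's inequality on $|t|\le\varrho$ gives
$$H_+(1)+H_-(0)\le\frac{\varrho+1}{\varrho-1}\,\max_{|t|=\varrho}\ 2\int\phi_\varsigma\,d\mu_N[g_t].$$
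On this circle $|g_t|\le e^{V_N+\varrho|b|}$. By (3.2) and (3.4), the upper limit of the right side is at most
$$2\,\frac{\varrho+1}{\varrho-1}\int\Phi_0(re^{-\varrho\epsilon})\,\varsigma(r)\,dr .$$
The left side equals $2\int\phi_\varsigma\,d\mu_N$ plus the integral in (6.2).

Let $\epsilon\to0$ and then $\varrho\to\infty$. The integral in (6.2) then has upper limit at most $0$. Replacing $\phi$ by $-\phi$ proves (6.2), and with it Theorem 1.2. ∎

## 7 Proof of Proposition 1.3

Let $M=\mathbb T^2_q\times\mathbb T^2_p$, and take
$$B=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad f(q,p)=(Bq,\,{}^tB^{-1}p),\qquad g=\sin^2\pi q_1 .$$
Both positive exponents equal $\chi=\log\frac{3+\sqrt5}2$, and $\langle\log g\rangle=-\log4$. Sections of $L^N$ are functions that are periodic in $p$ and satisfy $u(q+m,p)=e^{-2\pi iNm\cdot p}u(q,p)$ for $m\in\mathbb Z^2$. The connection is $d+2\pi iN\,q\cdot dp$, and $Uu=u\circ f^{-1}$.

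By [BT2] (see also [FT1, Section 11]), for every $\epsilon>0$ the flat trace of $F^n$ equals $\sum_{|\lambda|\ge\epsilon}\lambda^n+O(\epsilon^n)$. So the flat traces determine the resonances.

A fixed point $(q,p)$ of $f^n$ contributes
$$g^{(n)}(q)\,e^{-2\pi iNm\cdot p}\,|\det(1-B^n)|^{-2},\qquad m=B^{-n}q-q .$$
The sum of the phases over $p$ is $|\det(1-B^n)|$ if $Nq\in\mathbb Z^2$, and is zero otherwise. Since $|\det(1-B^n)|^{-1}=\sum_{\alpha\in\mathbb N^2}e^{-n(1+|\alpha|)\chi}$, we get
$$\operatorname{Tr}^\flat F^n=\sum_{\substack{q\in(N^{-1}\mathbb Z/\mathbb Z)^2\\ B^nq=q}}g^{(n)}(q)\sum_{\alpha\in\mathbb N^2}e^{-n(1+|\alpha|)\chi}.$$
Thus a cycle of $B$ of length $T$ in $(N^{-1}\mathbb Z/\mathbb Z)^2$ contributes, for each $\alpha$, the $T$-th roots of $g^{(T)}$ multiplied by $e^{-(1+|\alpha|)\chi}$. A cycle that meets $\{q_1=0\}$ contributes nothing.

Write $-B=1+E$. Then $E^2\equiv0\pmod5$, and by induction $(-B)^{5^i}\equiv1+5^iE\pmod{5^{i+1}}$. Let $\nu\in\mathbb Z^2$ satisfy $(E\nu)_1\not\equiv0\pmod5$. This holds for four fifths of the residues modulo $N=5^j$.

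Replacing $n$ by $n+t5^i$ changes the first coordinate of $(-B)^n\nu$ by $t5^i(E\nu)_1$ modulo $5^{i+1}$. By induction on $i$, there is an $n$ for which this coordinate vanishes modulo $N$. So at least four fifths of the points lie on cycles that contribute nothing. Since $0\le g\le1$,
$$N^{-2}J_N[g](r)\le\frac15\sum_\alpha\log^+\frac{e^{-(1+|\alpha|)\chi}}r,\qquad\text{while}\qquad\Phi_{\log g}(r)=\sum_\alpha\log^+\frac{e^{-(1+|\alpha|)\chi}}{4r}.$$
The ratio of the two sums tends to $1$ as $r\to0$. ∎
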